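# Determinism of the vacuum equation in Finsler spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth four-dimensional Finsler spacetime which solves the vacuum equation $\mathrm{Ric}=2\Lambda L$ is locally determined, light cones included, by its Cauchy data on a spacelike hypersurface. No symmetry, analyticity, smallness or Berwald-type assumption is made. As a consequence, Lorentzian data can only develop into a solution of Einstein's equations, and anisotropy cannot propagate faster than light. The proof rests on an integral identity of Alexandrov–Fenchel type for Lorentz–Minkowski spaces, which also gives a Lorentzian version of Deicke's theorem.

## 1. Introduction

In a Finsler spacetime the light cones and the mass shells need not be quadrics. The kinematics of these spaces is well understood. The structure of the cones was clarified by Minguzzi [1], and causality theory and the singularity theorems carry over from Lorentzian geometry [2, 3]. Much less is known about the dynamics. It was suggested in [1] that Beem's definition, in which the Lagrangian is smooth across the light cone, could be a guide to it. We shall show that this smoothness makes the vacuum equation deterministic.

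**Definition 1.** A *Finsler spacetime* is a four-manifold $M$ with a $C^\infty$ function $L\colon TM\setminus 0\to\mathbb R$, positively homogeneous of degree two, whose vertical Hessian $g_v$ has signature $(-,+,+,+)$, together with a continuous choice of a component $I_x$ of $\{L<0\}$ in each fiber. The closure of $I_x$ in $T_xM\setminus0$ is denoted $J_x$.

By [1], $J_x$ is a sharp convex cone, and the Legendre map $\ell\colon v\mapsto p=\partial L/\partial v$ is a diffeomorphism which sends $I$ and $J$ onto the polar cones $I^*$ and $J^*$. The Hamiltonian $H=L\circ\ell^{-1}$ has vertical Hessian $g^{\mu\nu}$. We denote its Hamiltonian vector field by $X$. Only a neighborhood of $J$ will be used, so our results also hold for Lagrangians that are given just on the closed cones, provided they are smooth and non-degenerate up to the boundary [4].

Let $\mathrm{Ric}$ be the trace of the curvature endomorphism $R$ of the Jacobi equation. For a constant $\Lambda$, the *vacuum equation* is

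$$\mathcal E(H):=\mathrm{Ric}-2\Lambda H=0\quad\text{on } J^*. \tag{1}$$

For quadratic $L$ this is $R_{\mu\nu}=\Lambda g_{\mu\nu}$. With $\Lambda=0$ it was proposed by Rutz [5]. The variational vacuum equation of Pfeifer and Wohlfarth [6] reduces to Rutz's equation for smooth weakly Landsberg spacetimes [7, 8].

The literature on (1) deals mostly with exact solutions and special classes, see [9] and its bibliography. For instance, Caponio and Masiello [10] studied the analyticity of static Berwald solutions. We know of no earlier uniqueness theorem for the initial value problem beyond the Lorentzian one of Choquet-Bruhat [11].

A hypersurface $\Sigma$ is *spacelike* if no vector of $J$ is tangent to it. It then has a unique future unit normal [1], and the normal geodesics define Gaussian coordinates $(t,x)$ near $\Sigma=\{t=0\}$. The Gauss lemma gives $\ell(\partial_t)=-dt$, that is,

$$H(-dt)=-\tfrac12,\qquad \frac{\partial H}{\partial p}(-dt)=\partial_t . \tag{2}$$

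**Definition 2.** The *Cauchy data* on $\Sigma$ are the cones $J|_\Sigma\subset\mathbb R\partial_t\oplus T\Sigma$ together with the functions $L$ and $\partial_tL$ on them. The data are *Lorentzian* if both functions are quadratic in $v$. In that case they amount to the first and second fundamental forms.

Any theory of gravity based on (1) must face the following questions.

- (i) Do the Cauchy data determine the solution, and in particular its light cones?
- (ii) Can Lorentzian data develop an anisotropy?
- (iii) Can anisotropy propagate faster than light?

We shall prove that the answer to (i) is affirmative (Theorem 4) and that the answers to (ii) and (iii) are negative (Theorem 5).

**Remark 1.** These questions are not covered by the theory of hyperbolic equations. As we shall see, the linearization of (1) at Minkowski spacetime is $X^3\Box k=0$, where $\delta H=Xk$ and $\Box$ is the wave operator in the *momenta*. If $b$ is a lightlike vector and $\chi\in C_c^\infty(\mathbb R^4)$, then $k=\chi(x)H^2/p(b)^3$ is a solution, smooth inside the cones. So without regularity at the light cone, linearized perturbations can appear from nothing.

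**Example 1.** Equation (1) has many smooth solutions which are not of Berwald type. Let $L_0$ be any Lorentz–Minkowski Lagrangian, and let $\varphi$ be any smooth function of degree one on $\mathbb R^4\setminus0$. For small $x$ solve $w=v+\varphi(w)x$ and set
$$L(x,v)=\frac{L_0(w)}{(1-x^\mu\partial_\mu\varphi(w))^2}.$$
Shen's computation [12], which does not use the signature, gives the spray $G^\mu=\varphi(w)v^\mu$ and $R=0$. This spray is quadratic only if $\varphi$ is linear.

The proof has three ingredients.

1. We write a variation of $H$ as a canonical transformation, and compute the variation of the curvature by means of Jacobi curves [13].
2. We invert $\Box$ on functions smooth up to the light cone. This operator is the Lorentzian analog of Hilbert's operator in the Brunn–Minkowski theory [14]. On the celestial sphere it produces a fourth order operator, by the mechanism found in [15]. For round cones this is the operator of the light cone cut equation of general relativity [16].
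3. The resulting system loses one derivative. We recover it, up to a logarithm, by velocity averaging [17]. The logarithm is absorbed as in the theory of log-Lipschitz hyperbolic equations [18].

## 2. Finsler geometry at a point

In this section we work in a single tangent space. Functions on $J^*$ are regarded as functions of either $p$ or $v$, so $H$ and $L$ are the same function. *Smooth* means smooth up to the light cone, and *linear* means linear in $p$.

For a smooth function $k$ of degree one we set
$$\xi^\mu=\frac{\partial k}{\partial p_\mu},\qquad A^\mu{}_\nu=\frac{\partial\xi^\mu}{\partial v^\nu}=\frac{\partial^2k}{\partial p_\mu\partial p_\alpha}\,g_{\alpha\nu},\qquad \Box=g_{\mu\nu}\frac{\partial^2}{\partial p_\mu\partial p_\nu}.$$
Thus $p(\xi)=k$ and $\Box k=\operatorname{tr}A=\operatorname{div}\xi$, the divergence being taken in the variables $v$. The endomorphism $A$ is $g_v$-symmetric and $Av=0$, so $\operatorname{tr}A^2\ge0$ inside the cone. If $w$ has degree $d$, Euler's identity gives

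$$\Box(Hw)=(4+2d)w+H\Box w,\qquad\text{hence}\qquad \Box(H^2w)=H^2\Box w\ \text{ for } d=-3. \tag{3}$$

Choose linear coordinates with $v^0>0$ on $J$. Let $\Omega=J\cap\{v^0=1\}$ and $\Omega_\epsilon=\Omega\cap\{L\le-\epsilon\}$. A vector field $Y$ of degree $-3$ satisfies $\operatorname{div}Y=\partial_i(Y^i-v^iY^0)$ on $\Omega$. Therefore

$$\int_{\Omega_\epsilon}\operatorname{div}Y=\int_{\partial\Omega_\epsilon}\frac{p(Y)-2LY^0}{|\nabla L|}\,dS, \tag{4}$$

where $\nabla$ is the Euclidean gradient on $\Omega$.

**Theorem 1.** *Let $k$ be smooth and of degree one.*

*(a) If $k=O(L^2)$ then, with $\xi^\perp$ the $g_v$-projection of $\xi$ on $v^\perp$,*
$$\int_\Omega\Big(\frac{\operatorname{tr}A^2}{|L|}+\frac{g_v(\xi^\perp,\xi^\perp)}{L^2}+\frac32\,\frac{k^2}{|L|^3}\Big)=\int_\Omega\frac{(\Box k)^2}{|L|}.$$

*(b) If $\Box k=O(L^2)$ then $k$ is a linear function plus $O(L^2)$.*

*(c) If $\Box k=0$ then $k$ is linear.*

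*Proof.* Let $f=\Box k$. The fields $Y_1=(f\xi-A\xi)/L$ and $Y_2=k\xi/L^2$ have degree $-3$. We have $p(A\xi)=0$ and $\xi^\mu\partial k/\partial v^\mu=g_v(\xi,\xi)=g_v(\xi^\perp,\xi^\perp)+k^2/2L$. It follows that
$$\operatorname{div}Y_1=\frac{\operatorname{tr}A^2-f^2}{|L|}-\frac{kf}{L^2},\qquad \operatorname{div}Y_2=\frac{kf}{L^2}+\frac{g_v(\xi^\perp,\xi^\perp)}{L^2}+\frac32\,\frac{k^2}{|L|^3}.$$

(a) Here $\xi=O(L)$, and $f=O(L^2)$ by (3). For both fields the right-hand side of (4) tends to zero. Adding the two identities gives the claim.

(b) Now $p(Y_1)=kf/L$, $LY_1^0$, $f^2/L$ and $kf/L^2$ are all bounded. By (4), $\int_\Omega\operatorname{tr}A^2/|L|$ is finite, so $\operatorname{tr}A^2=0$ on the light cone.

At a lightlike $v$, $\operatorname{tr}A^2$ is the squared norm of the symmetric map induced by $A$ on the Euclidean plane $v^\perp/\mathbb Rv$. Thus $A(v^\perp)\subset\mathbb Rv$. Since $v^\perp$ is the tangent space of the light cone, along the cone we have $d\xi=\theta\otimes v$ for some 1-form $\theta$. Differentiating, we get $\theta\wedge dv\equiv0$ modulo $v$. As $dv$ has rank two modulo $v$, this forces $\theta=0$.

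So $\xi$ is constant on the light cone, and $k=p(\xi)$ agrees there with a linear function $l$. Write $k-l=Hw$. By (3), $f=2w+H\Box w$, hence $w=O(H)$.

(c) Apply (b), and then (a) to $k-l$. $\square$

**Corollary 1.** *If the mean Cartan torsion vanishes on $J_x$, that is, if $\det g_v$ is constant there, then $L$ is quadratic on $J_x$.*

*Proof.* The function $k=v^\mu=\partial H/\partial p_\mu$ satisfies $\Box k=\partial\log|\det g^{\alpha\beta}|/\partial p_\mu=0$. So the Legendre map is linear. $\square$

This is a Lorentzian form of Deicke's theorem [19]. It shows that the non-quadratic affine sphere spacetimes of [20] cannot be smooth at the light cone. It is closely related to work on projectively minimal surfaces and on the boundary behavior of affine spheres [21, 22].

## 3. The linearized equation

Let $R'$ be the derivative of $R$ in a parallel frame along the geodesics. Both $R$ and $R'$ are $g_v$-symmetric and annihilate $v$. We define
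$$\mathcal Rk=R_{\mu\nu}\frac{\partial^2k}{\partial p_\mu\partial p_\nu},\qquad \mathcal R'k=R'_{\mu\nu}\frac{\partial^2k}{\partial p_\mu\partial p_\nu},\qquad \mathcal Dk=X^3\Box k+4X\mathcal Rk-2\mathcal R'k .$$
For $k$ of degree one, $\mathcal Rk=\operatorname{tr}(RA)$ and $\mathcal R'k=\operatorname{tr}(R'A)$. Where (1) holds we have $\operatorname{tr}R=2\Lambda H$ and $\operatorname{tr}R'=0$, so

$$\mathcal R(Hw)=H(\mathcal R+2\Lambda)w,\qquad\mathcal R'(Hw)=H\mathcal R'w. \tag{5}$$

**Proposition 2.** *The operator $\mathcal E$ has order four, and it is affine in the second derivatives of $H$ with respect to the spacetime coordinates. If $X_k$ is the Hamiltonian vector field of $k$, then*
$$d\mathcal E_H(Xk)=\tfrac12\mathcal Dk-X_k\,\mathcal E(H).$$

*Proof.* Let a prime denote the Lie derivative along $X$. Let $\mathcal W$ be a four-dimensional distribution near the vertical one, and let $Z$ be a frame of $\mathcal W$, written as a row. Then $(Z,Z')$ is a frame of the tangent space of $T^*M$, and $Z''=Z'\mathsf P+Z\mathsf Q$ for some matrices $\mathsf P,\mathsf Q$. Set
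$$\mathrm{Ric}(H,\mathcal W)=\operatorname{tr}\big(-\mathsf Q+\tfrac12\mathsf P'-\tfrac14\mathsf P^2\big).$$

This does not depend on the frame. Indeed, changing $Z$ to $ZF$ with $F'=-\frac12\mathsf PF$ gives a frame with $\mathsf P=0$, unique up to a constant matrix along each orbit. In that frame $-\mathsf Q$ is conjugate to the matrix under the trace.

For the vertical distribution $\mathcal V$, the vertical lift of a parallel frame satisfies $Z''=-ZR$. Thus $\mathrm{Ric}(H,\mathcal V)=\mathrm{Ric}$. The first claim follows by using instead the frame $\partial/\partial p_\mu$, for which $\mathsf P$ contains only first spacetime derivatives of $H$, while $\mathsf Q$ is affine in the second ones.

Let $\psi_\epsilon$ be the flow of $-X_k$. Then $H\circ\psi_\epsilon=H+\epsilon Xk+O(\epsilon^2)$. Since $\psi_\epsilon$ is symplectic,
$$\mathrm{Ric}(H\circ\psi_\epsilon,\mathcal V)=\mathrm{Ric}(H,\psi_{\epsilon*}\mathcal V)\circ\psi_\epsilon .$$
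The outer composition accounts for the term $-X_k\mathcal E(H)$.

Modulo $\mathcal V$ we have $[X_k,Z]=Z'A$, where $A$ is written in the parallel frame. So, to first order, $\psi_{\epsilon*}\mathcal V$ is spanned by $Z+\epsilon Z'A$. Differentiating this frame twice, we find
$$\mathsf P=\epsilon(A''+AR-RA),\qquad \mathsf Q=-R-\epsilon\big(2(RA)'-R'A\big),$$
up to $O(\epsilon^2)$. Hence the derivative of $\mathrm{Ric}(H,\psi_{\epsilon*}\mathcal V)$ at $\epsilon=0$ is $\frac12\mathcal Dk$. $\square$

## 4. A uniqueness criterion

In this section $M=(-\delta_0,\delta_0)\times\mathbb T^3$ has coordinates $(t,x)$, and $Xt>0$ on $J^*$. We work on $|t|\le\delta$ with $\delta$ small. The norm $\|\cdot\|_{C^r,t}$ is taken over a fixed section of the cone bundle and over the times in $[-\delta,t]$.

**Theorem 3.** *Let $k$ be a smooth function of degree one on $J^*$ which vanishes for $t\le0$. Suppose that*

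*(a) equation (1) holds over a neighborhood of the projection of the support of $k$;*

*(b) $\partial k/\partial p=0$ along some smooth section of $I^*$;*

*(c) $E:=\mathcal Dk$ satisfies $\|E\|_{C^1,t}\le C\|k\|^2_{C^6,t}$ for small $t\geq 0$.*

*Then $k=0$ for small $t$.*

The proof occupies the rest of the section. Constants $C$ may depend on $H$ and $k$, but not on $t$ or on the parameters $\lambda$ and $m$ introduced below. We write $W^\sigma$ for the $L^2$ Sobolev spaces.

### 4.1. Inversion at the light cone

Let $\rho$ be the first integral of $X$, of degree one, which equals $Xt$ at $t=0$. Homogeneous functions are identified with their restrictions to $S=\{\rho=1\}$.

At $t=0$ choose a map $\omega$ of degree zero, from a neighborhood of $\partial J^*$ to $S^2$, which parametrizes the rays of each light cone. Extend it as a first integral. For small $\delta$, $(t,x,\omega,H)$ are coordinates on $S$ near its boundary, and in them
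$$X=\beta D,\qquad D=\partial_t+u^i\partial_{x^i},\qquad\beta>0 .$$
At $H=0$ the map $\omega\mapsto u$ parametrizes the section $v^0=1$ of the light cone. This surface is strongly convex, because $g_v$ is positive on $v^\perp/\mathbb Rv$.

We expand functions on $S$ as $w=w_0+Hw_1+O(H^2)$, with $w_0,w_1$ functions of $(t,x,\omega)$. Two generic symbols will be used, each of which may change from one occurrence to the next:

- $P$ is a differential operator in $\omega$ of order at most two, with smooth coefficients.
- $G_j$ is a family of operators, smooth in $(t,x)$, bounded from $W^\sigma(S^2)$ to $W^{\sigma+j}(S^2)$ for every $\sigma$.

Let $f=\Box k$. Near the light cone $k=\rho k_0+H\rho^{-1}k_1+O(H^2)$, so (3) gives

$$f_0=\Delta_1k_0+2k_1,\qquad f_1=Pk_0+\Delta_2k_1 . \tag{6}$$

The second order operators $\Delta_1,\Delta_2$ have principal part $g_v(\partial_p\omega^a,\partial_p\omega^b)\partial_a\partial_b$. They are elliptic, since the vectors $\partial_p\omega^a$ lie in $v^\perp$ and are independent modulo $v$. Eliminating $k_1$, we get
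$$\mathcal Pk_0=\Delta_2f_0-2f_1,\qquad \mathcal P=\Delta_2\Delta_1-2P .$$

The operator $\mathcal P$ is elliptic of order four. Its kernel consists exactly of the restrictions of the linear functions. Indeed, these are annihilated by $\Box$. Conversely, if $\mathcal P\phi=0$, a function with first two coefficients $\phi$ and $-\frac12\Delta_1\phi$ is mapped by $\Box$ to $O(H^2)$, and Theorem 1(b) applies.

Hence the orthogonal projection $\Pi$ on the kernel is smooth in $(t,x)$. The operator $(\mathcal P^*\mathcal P+\Pi)^{-1}\mathcal P^*$ is a $G_4$ which inverts $\mathcal P$ modulo $\Pi$.

Let $l$ be the fiberwise linear function with $l_0=\Pi k_0$, and let $\hat k=k-l$. The operators $\Box$, $\mathcal R$, $\mathcal R'$ annihilate $l$, so (6) holds for $\hat k$ as well. Thus $\hat k_0=G_2f_0+G_4f_1$.

The first equation in (6) now gives $\hat k_1=G_0f_0+G_2f_1$. The second one improves this, because
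$$\hat k_1=(\Delta_2^*\Delta_2+1)^{-1}\big[\Delta_2^*(f_1-P\hat k_0)+\hat k_1\big].$$
In conclusion,

$$\hat k_0=G_2f_0+G_4f_1,\qquad \hat k_1=G_2f_0+G_2f_1 . \tag{7}$$

### 4.2. Evolution along the light rays

Let $\Psi_{s,t}(x,\omega,H)$ be the position at time $s$ of the geodesic with data $(t,x,\omega,H)$. On the light cone, $H=0$, define the transport operators
$$(U_{t,s}\phi)(x,\omega)=\phi(\Psi_{s,t}(x,\omega,0),\omega).$$
They are uniformly bounded in the norm $\|\cdot\|$ of $L^2(\mathbb T^3\times S^2)$, and they commute with multiplication by functions of $\omega$.

The generic symbol $V_j$ denotes an operator
$$(V_jw)(t)=\int_0^t(t-s)^{j-1}\,a(t,s,x,\omega)\,U_{t,s}w(s)\,ds,\qquad a\text{ smooth}.$$
Finite sums of terms of the same type are understood. We have $\partial_xV_j=V_j\partial_x+V_j$, and $DV_j=V_{j-1}$ for $j\ge2$.

Let $X^{-1}$ denote integration along the flow from $t=0$. The equation $\mathcal D\hat k=E$ reads

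$$f=-4X^{-2}\mathcal R\hat k+2X^{-3}\mathcal R'\hat k+X^{-3}E . \tag{8}$$

Since $\partial\Psi_{s,t}/\partial H=O(t-s)$, we have
$$(X^{-j}w)_0=V_jw_0,\qquad (X^{-j}w)_1=V_jw_0+V_jw_1+V_{j+1}\partial_xw_0 .$$
By (a) and (5),
$$(\mathcal R\hat k)_0=P\hat k_0,\qquad(\mathcal R\hat k)_1=P\hat k_0+P\hat k_1,$$
and the same holds for $\mathcal R'$. In particular, the terms of $\hat k$ of order $H^2$ do not enter. Using (7) we obtain a closed system on the light cone:

$$\begin{aligned}
f_0&=V_2(G_0f_0+G_2f_1)+e_0,\\
f_1&=V_2(G_0f_0+G_0f_1)+V_3\,\partial_x(G_0f_0+G_2f_1)+e_1 .
\end{aligned} \tag{9}$$

Here $e_0$, $\partial_xe_0$ and $De_1$ are bounded at time $t$ by $C\|E\|_{C^1,t}$. We shall estimate
$$N(t)=\sup_{s\le t}\big(\|f_0(s)\|+\|\partial_xf_0(s)\|+\|Df_1(s)\|\big),$$
which also controls $\|f_1(t)\|$.

Apply $\partial_x$ to the first equation in (9) and $D$ to the second. Apart from the sources, every resulting term is bounded by $C\int_0^tN$, except for those of the form $V_2\,\partial_xG_2f_1$. These lose one derivative in $x$.

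### 4.3. Averaging over the light cone

Let $\lambda\ge2$, and let $B$ be the Fourier multiplier in $x$ with symbol $\min(\langle\eta\rangle,\lambda)^{1/2}$, where $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Let $|\cdot|_\sigma$ be the norm of $L^2(\mathbb T^3;W^\sigma(S^2))$.

We use the following case of Hörmander's $L^2$ theorem for Fourier integral operators [23, Ch. XI, §3]. Consider the averages, with a smooth compactly supported weight, over a smooth family of surfaces in $\mathbb R^3$ with non-vanishing rotational curvature. They define a bounded operator $L^2\to W^1$, and the bound is uniform in compact families. The curvature condition is open, and it holds for the translates of a strongly convex surface.

**Lemma 1.** *If $\delta$ is small, then for every $r\in[0,\delta]$*
$$\int_0^\delta|BU_{s,r}\phi|_{-1}^2\,ds\le C(\log\lambda)^2\|\phi\|^2 .$$

*Proof.* Since $U_{s,r}=U_{s,0}U_{0,r}$, we can take $r=0$. Consider first the operator
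$$(\mathcal A\phi)(s)=B\int_{S^2}U_{s,0}\phi\,d\omega,$$
with values in $L^2([0,\delta]\times\mathbb T^3)$. The kernel in time of $\mathcal A\mathcal A^*$ is $BM_{t,s}B$, where
$$(M_{t,s}z)(x)=\int_{S^2}a(t,s,x,\omega)\,z(\Psi_{s,t}(x,\omega,0))\,d\omega$$
and $a$ is a smooth Jacobian. The operators $M_{t,s}$ are uniformly bounded on $L^2$.

Let $\tau=|t-s|$. We have $\Psi_{s,t}=x+(s-t)(u+O(\tau))$ in $C^\infty$. Cover $\mathbb T^3$ by balls of radius $\tau$ with bounded overlap, and dilate each ball to unit size. The surfaces of integration then become $O(\delta)$-close, in $C^\infty$, to the translates of a strongly convex surface. By the quoted theorem, $\|M_{t,s}\|_{L^2\to W^1}\le C/\tau$.

The adjoint of $M_{t,s}$ has the same form. By duality and interpolation, $\|M_{t,s}\|_{W^{-1/2}\to W^{1/2}}\le C/\tau$. Thus $\|BM_{t,s}B\|\le C\min(\lambda,1/\tau)$, and Schur's test gives

$$\|\mathcal A\phi\|^2\le C\log\lambda\,\|\phi\|^2. \tag{10}$$

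Now take a partition of unity $\chi_\alpha$ subordinate to finitely many charts of $S^2$. The squared $W^{-1}(S^2)$ norm of a function $z$ is equivalent to
$$\sum_\alpha\sum_{\mathbf n\in\mathbb Z^2}\langle\mathbf n\rangle^{-2}\Big|\int\chi_\alpha e^{-i\mathbf n\cdot\omega}z\,d\omega\Big|^2 .$$
The factors $\chi_\alpha e^{-i\mathbf n\cdot\omega}$ are uniformly bounded and commute with $B$ and $U_{s,0}$. So (10) applies to each term, with the same constant.

The terms with $|\mathbf n|\le\lambda$ contribute at most $C(\log\lambda)^2\|\phi\|^2$, since $\sum_{|\mathbf n|\le\lambda}\langle\mathbf n\rangle^{-2}\le C\log\lambda$. The others contribute at most $C\lambda^{-1}\|\phi\|^2$, by Parseval's identity and $\|B\|^2\le\lambda$. $\square$

**Lemma 2.** *Let $w(t,x,\omega)$ be smooth and vanish for $t\le0$. For every $m$ there is a constant $C_m$, depending on $w$ but not on $\lambda$, such that*
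$$\|(V_2\,\partial_xG_2w)(t)\|\le C(\log\lambda)^2\int_0^t(t-r)\|Dw(r)\|\,dr+C_m\lambda^{-m}.$$

*Proof.* Split $\partial_x$ into its parts with frequency $|\eta|>\lambda$ and $|\eta|\le\lambda$. The first part contributes at most $C_m\lambda^{-m}$, because $G_2w$ is smooth. The second part has the form $BKB$, where $K$ is a multiplier in $x$ with $\|K\|\le1$.

We have $w(s)=\int_0^sU_{s,r}\phi_r\,dr$, with $\phi_r=Dw(r)$. Pair the low frequency contribution with a test function $\phi$ of norm one, and use $t-s\le t-r$. The result is bounded by
$$\int_0^t(t-r)\int_r^t|BG_2U_{s,r}\phi_r|_1\;|B\,\tilde a\,U_{s,t}\phi|_{-1}\,ds\,dr,$$
where $\tilde a$ is smooth.

The symbol $b$ of $B$ satisfies $b(\eta)\le Cb(\eta')\langle\eta-\eta'\rangle^{1/2}$, uniformly in $\lambda$. The Fourier coefficients in $x$ of $G_2$ and of $\tilde a$ decay rapidly in operator norm. Hence
$$|BG_2z|_1\le C|Bz|_{-1},\qquad|B\tilde az|_{-1}\le C|Bz|_{-1}.$$
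By the Cauchy–Schwarz inequality and Lemma 1, the inner integral is at most $C(\log\lambda)^2\|\phi_r\|$. $\square$

Applying Lemma 2 to $w=f_1$, we conclude that for all $\lambda\ge2$ and all $m$

$$N(t)\le C\int_0^tN\,ds+C(\log\lambda)^2\int_0^t(t-s)N(s)\,ds+C_m\lambda^{-m}+C\|E\|_{C^1,t}. \tag{11}$$

### 4.4. The interior of the cone

It remains to bound $E$ in terms of $N$. Write $\hat k=k^b+k^i$, where
$$k^b=\chi(H/\rho^2)\,(\rho\hat k_0+H\rho^{-1}\hat k_1)$$
and $\chi$ is a cutoff equal to one near zero. Then $k^i=O(H^2)$. By (3) and (5), also $\Box k^i$ and $\mathcal Dk^i=E-\mathcal Dk^b$ are $O(H^2)$.

On the time slices $S_t$ of $S$ consider the norm $\|w\|_*^2=\int_{S_t}w^2/|H|$. The flow preserves $H$, so it is bounded in this norm. Inside the cone $|\mathcal Rk^i|^2\le\operatorname{tr}R^2\operatorname{tr}A^2$, with $A$ computed from $k^i$, and similarly for $\mathcal R'$. The smooth functions $\operatorname{tr}R^2$ and $\operatorname{tr}R'^2$ are bounded on $S$. Thus Theorem 1(a), integrated over $x$, gives
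$$\|k^i\|_{L^2(S_t)}+\|\mathcal Rk^i\|_*+\|\mathcal R'k^i\|_*\le C\|\Box k^i\|_* .$$

Write (8) for $k^i$, with $\mathcal Dk^i$ in place of $E$. Since $\mathcal Dk^i$ vanishes on the light cone, its $*$-norm is bounded by its $C^1$ norm. Gronwall's lemma yields $\|\Box k^i(t)\|_*\le C\|\mathcal Dk^i\|_{C^1,t}$. Therefore

$$\sup_{s\le t}\|\hat k\|_{L^2(S_s)}\le C\big(\|k^b\|_{C^6,t}+\|E\|_{C^1,t}\big). \tag{12}$$

Set $\theta=9/10$. For any fixed smooth $w$ and any $r$, interpolation with a high Sobolev norm gives
$$\|w\|_{C^r,t}\le C\sup_{s\le t}\|w\|^\theta_{L^2(S_s)}.$$
The constant is uniform for $t\in[0,\delta]$, since the intervals $[-\delta,t]$ have length at least $\delta$. By (7) we get $\|k^b\|_{C^6,t}\le CN(t)^\theta$.

Let $n(t)=\|k\|_{C^6,t}$. By (b), the coefficients of $l$ are the values of $-\partial\hat k/\partial p$ on the given section. Hence $n(t)\le C\|\hat k\|_{C^7,t}$. Interpolating, and using (12) and (c), we obtain
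$$n\le C\,(N^\theta+n^2)^\theta .$$
Both $n$ and $N$ tend to zero with $t$. So, for small $t$, we have $n\le CN^{\theta^2}$ and
$$\|E\|_{C^1,t}\le CN(t)^{3/2}.$$

The last term of (11) can thus be absorbed on an interval $[0,\delta_1]$ which does not depend on $\lambda$ or $m$. Multiply (11) by $e^{-\sigma t}$, with $\sigma=C_1\log\lambda$, and take the supremum. If $C_1$ is large, independently of $\lambda$ and $m$, the two integrals are absorbed as well. We are left with
$$N(t)\le C_m\,\lambda^{C_1t-m}.$$
Choose $m>C_1\delta_1$ and let $\lambda\to\infty$. Then $N=0$, hence $n=0$, on $[0,\delta_1]$. Theorem 3 is proved. $\square$

## 5. The Cauchy problem

### 5.1. Uniqueness

We first compare two Hamiltonians $H$ and $\tilde H$ with the same Cauchy data, identifying their Gaussian coordinates. Let $h=\tilde H-H$, regarded as a function on the cone bundle $J^*$ of $H$. Since $\partial_tH=-\partial_tL$, we have $h=O(t^2)$. Let $k$ be the solution of
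$$Xk=h,\qquad k|_{t=0}=0 .$$
It is smooth on $J^*$ near $\Sigma$, and it has degree one.

By (2), $dh=0$ along the section $\Gamma=\{p=-dt\}$. The field $X$ is tangent to $\Gamma$, and the Lie derivative of $dk$ along $X$ is $dh$. Hence

$$dk=0\quad\text{along }\Gamma. \tag{13}$$

By Proposition 2 and Taylor's formula,

$$\mathcal E(\tilde H)-\mathcal E(H)=\tfrac12\mathcal Dk-X_k\mathcal E(H)+\mathcal Q, \tag{14}$$

where $\mathcal Q$ is quadratic in the 4-jet of $h$, with smooth coefficients. Moreover, $\mathcal Q$ contains no product of two second spacetime derivatives of $h$.

Suppose that $h=O(t^j)$ with $j\ge2$, so that $k=t^{j+1}\kappa$ with $\kappa$ smooth. Then $\mathcal Q=O(t^{2j-3})$, and (14) gives

$$\mathcal E(\tilde H)-\mathcal E(H)=\tfrac12(j+1)j(j-1)\,(v^0)^3\,t^{j-2}\,\Box\kappa+O(t^{j-1}). \tag{15}$$

We can now answer question (i).

**Theorem 4 (Determinism).** *Let $(M,L)$ and $(\tilde M,\tilde L)$ be Finsler spacetimes which solve (1) with the same $\Lambda$. Suppose that a diffeomorphism between spacelike hypersurfaces $\Sigma\subset M$ and $\tilde\Sigma\subset\tilde M$ identifies their Cauchy data. Then, in Gaussian coordinates, $J=\tilde J$ and $L=\tilde L$ on $J$ over a neighborhood of $\Sigma$.*

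Nothing can be claimed outside $J$, where $L$ is not constrained by (1).

*Proof.* *Contact of infinite order.* The cones coincide over $\Sigma$. So $\mathcal E(\tilde H)$ vanishes to infinite order at the interior points of $J^*|_\Sigma$, and by continuity on all of $J^*|_\Sigma$.

If $h=O(t^j)$, equation (15) gives $\Box\kappa=0$ at $t=0$. By Theorem 1(c), $\kappa$ is linear there, and by (13) it vanishes. Thus $h=O(t^{j+1})$. By induction, $h$ and $k$ vanish to infinite order over $\Sigma$.

*A quadratic bound.* Work near a point $o\in\Sigma$, on a compact section of $J^*$. The function $\mathcal E(\tilde H)$ vanishes with all its derivatives on $\tilde J^*$. At a point $z\in J^*\setminus\tilde J^*$ we have $0<\tilde H(z)\le h(z)$, so the distance from $z$ to $\tilde J^*$ is at most $C|h(z)|$.

Therefore $\mathcal E(\tilde H)$ and its first derivatives are $O(h^2)$ on $J^*$. By (14), the 1-jet of $\mathcal Dk$ is bounded pointwise by a constant times the square of the 6-jet of $k$.

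*Localization.* Let $k^+$ be equal to $k$ for $t\ge0$ and to zero for $t\le0$. This function is smooth. Center the coordinates at $o$, and use Holmgren's time function $t'=t+|x|^2$. Near $o$ we have $Xt'>0$ on $J^*$, and $k^+$ is supported in $\{|x|^2\le t'\}$.

Regard the coordinates $(t',x)$ as a chart of $\mathbb R\times\mathbb T^3$. Choose a smooth map $\pi$ from $\mathbb R\times\mathbb T^3$ into a small coordinate neighborhood of $o$, equal to the identity near $o$. Replace $H(t',x,p)$ by $H(\pi(t',x),p)$. For small $\delta_0$, this does not change $H$ near the support of $k^+$ in $\{t'<\delta_0\}$.

Extend $k^+$ by zero, and extend $\Gamma$ to a smooth section of $I^*$, which is possible because the fibers are convex. The hypotheses of Theorem 3 hold: (a) by construction, (b) by (13), and (c) by the quadratic bound. Hence $h=0$ near $o$ for $t\ge0$. The same argument, applied to the reversed Lagrangians $L(x,-v)$ and $\tilde L(x,-v)$, treats $t\le0$.

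So $\tilde H=H$ on $J^*$ near $\Sigma$. In each fiber $I^*$ is then a component of $\{\tilde H<0\}$. It contains $-dt$, so it coincides with $\tilde I^*$. The claim follows by Legendre duality. $\square$

In particular, every symmetry of the Cauchy data extends to an isometry near $\Sigma$.

### 5.2. Lorentzian data

The next theorem answers questions (ii) and (iii). For part (b) we use the basic causality theory of globally hyperbolic Finsler spacetimes [2, 3]:

- the distance $d$ is finite and continuous, and it is realized by geodesics;
- $J^+(\Sigma)\cap J^-(q)$ is compact if $\Sigma$ is a Cauchy hypersurface.

**Theorem 5.** *Let $(M,L)$ solve (1), and let $\Sigma$ be a spacelike hypersurface.*

*(a) If the data on $\Sigma$ are Lorentzian, then they satisfy Einstein's constraints, and near $\Sigma$ the Lagrangian coincides on $J$ with that of a Lorentzian vacuum metric.*

*(b) Suppose that $M$ is globally hyperbolic, that $\Sigma$ is a Cauchy hypersurface, and that $q\in I^+(\Sigma)$. If the data are Lorentzian near $J^-(q)\cap\Sigma$, then $L$ is quadratic on $J_q$.*

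*In particular, if the data on a Cauchy hypersurface are Lorentzian, then $L$ is quadratic on the causal cones of the whole spacetime.*

*Proof.* (a) Let $\bar g=-dt^2+\gamma_t$ be a Lorentzian metric with the given data. Choose $\partial_t^2\gamma_t$ so that the spatial components of $c_{\mu\nu}=\bar R_{\mu\nu}-\Lambda\bar g_{\mu\nu}$ vanish at $t=0$.

Apply (15) with $j=2$, taking the Hamiltonian of $\bar g$ as the background. At a point of $\Sigma$, in an orthonormal frame, we find a smooth $\kappa$ of degree one such that on $\Omega$
$$\Box\kappa=-\tfrac13(c_{00}+2c_{0i}v^i)=:a+b_iv^i .$$

Let $e$ be the constant vector for which $p(e)=a+b_iv^i$ on $\Omega$. The field
$$Y=\frac{p(e)\,\partial\kappa/\partial p-\kappa\,e}{L^2}$$
has degree $-3$, and it satisfies $p(Y)=0$ and $\operatorname{div}Y=p(e)\,\Box\kappa/L^2$. By (4),
$$\int_{\Omega_\epsilon}\frac{(a+b_iv^i)^2}{L^2}=16\pi\int_0^{\sqrt{1-2\epsilon}}\frac{a^2r^2+\frac13|b|^2r^4}{(1-r^2)^2}\,dr$$
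equals $\epsilon^{-1}$ times a smooth function of $\epsilon$. However, the coefficient of $\log\epsilon$ on the right-hand side is a non-zero multiple of $a^2+|b|^2$.

Thus $c_{\mu\nu}=0$ on $\Sigma$, and the constraints hold. By Choquet-Bruhat's local existence theorem [11], there is a Lorentzian vacuum metric with these data. Theorem 4 gives the claim.

(b) Let $\Xi$ be the closure of the set of points $x$ at which $L$ is not quadratic on $J_x$. By continuity, it suffices to show that $\Xi$ does not meet $I^+(\Sigma)\cap I^-(q)$. Suppose that it does.

Let $r$ maximize $d(\cdot,q)$ on the compact set $\Xi\cap J^+(\Sigma)\cap J^-(q)$. The maximum is positive, and $r\notin\Sigma$ by (a). So $r\in I^+(\Sigma)\cap I^-(q)$.

Take a point $r'$ slightly after $r$ on a maximizing geodesic from $r$ to $q$. Let $\varphi(x)$ be the length of the short geodesic from $x$ to $r'$. Near $r$ the function $\varphi$ is smooth, its level sets are spacelike, and
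$$d(x,q)\ge\varphi(x)+d(r',q),$$
with equality at $x=r$.

By maximality, $\Xi$ does not meet $\{\varphi>\varphi(r)\}$ near $r$. So $L$ is quadratic on one side of the hypersurface $\{\varphi=\varphi(r)\}$, and the data on this hypersurface are Lorentzian. By (a), $r\notin\Xi$, a contradiction.

The last statement follows from (a), (b) and the time reverse of (b). $\square$

## 6. Conclusions

For Lagrangians smooth up to the light cone, the vacuum equation is predictive. Near a spacelike hypersurface, the Lagrangian and its first normal derivative determine the future light cones and the motion of free particles. General relativity is a closed sector of the theory: an anisotropy seen at an event must have been present on every Cauchy hypersurface in its past.

The reason lies in the geometry of a single tangent space. Smoothness at the light cone reduces the kernel of $\Box$ to the linear functions, and these generate the diffeomorphisms of spacetime. Remark 1 shows that the linearized theory loses uniqueness when only the open cones are considered. This gives a dynamical reason for the regularity required in Beem's definition.

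Some problems remain open. We have not proved existence for general non-Lorentzian data, which must at least satisfy constraints like those met in Theorem 5. The proof of Theorem 1 uses the dimension four, through the degree of the fields $Y_1$ and $Y_2$. Finally, our results do not cover the variational equation of [6] when its Landsberg term does not vanish.
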